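\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\field}{\mathfrak{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\reps}{\mathcal{N}_{P,Q}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\raiso}{\xrightarrow{\ \cong\ }}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}

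\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\title[The Geometrical Lemma via Group Homology]{The Geometrical Lemma in Natural Characteristic via Group Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20J06, 18G80}

\begin{document}

\begin{abstract}
We give a short proof of Heyer's Geometrical Lemma for the unbounded derived category of smooth mod $p$ representations of a $p$-adic reductive group. We first show that the cohomology of the derived Jacquet functor is the ordinary homology of the unipotent radical, regarded as an abstract group. The lemma, including an explicit formula for its twisting characters, then follows from an argument with stalks and a computation for the additive group $\QQ_p$.
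\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}
Let $G$ be the group of rational points of a connected reductive group over a finite extension $\field$ of $\QQ_p$, and let $P=M\ltimes U$ and $Q=L\ltimes N$ be parabolic subgroups. The Geometrical Lemma of Bernstein--Zelevinsky \cite{BZ77} and Casselman \cite{Cas95} describes the $N$-coinvariants of a complex representation induced from $P$. Every double coset in $P\backslash G/Q$ contributes one layer of a filtration. That layer is again induced from a Jacquet module, as one sees by integrating over a quotient of $N$.

Over a field $k$ of characteristic $p$ these integrals do not exist, and only one double coset contributes to the coinvariants \cite[Theorem~5.5]{AHV19}. The others reappear in higher degrees. This is visible in Emerton's derived ordinary parts \cite{Eme10}, for which Hauseux conjectured a general formula, with a shift and a twist, and proved many cases by d\'evissage \cite[Conjecture~3.3.4]{Hau18}. Heyer constructed a left adjoint $\LL(N,-)$ of derived parabolic induction \cite{Hey23a}, and proved the Geometrical Lemma for it in \cite{Hey23b}. For the relation between this functor and ordinary parts, see \cite{HMS25}.

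The proof in \cite{Hey23b} rests on Poincar\'e duality for compact $p$-adic Lie groups, together with base change and projection formulas for derived coinvariants. Its comparison maps are iterated mates, whose compatibilities are verified in a long appendix. The twisting characters are determined by a separate argument, using Kohlhaase's duality character. Formulas of this type now belong to the $\infty$-categorical six-functor formalism of Heyer--Mann \cite{HM24}. The purpose of this note is to show that the Geometrical Lemma needs none of these tools.

\subsection{Main results}
Write $\D(H)$ for the unbounded derived category of smooth $k$-linear representations of a $p$-adic Lie group $H$, and $i_P^G\colon\D(M)\to\D(G)$ for unnormalized parabolic induction. We choose $M$ and $L$ to contain the centralizer of a maximal split torus $T$, and we let $\reps$ be any set of representatives of $P\backslash G/Q$ in the normalizer of $T$. Let $\ol U$ be the unipotent radical of the parabolic opposite to $P$. Define $\varepsilon\colon\QQ_p^\times\to k^\times$ by $\varepsilon(up^r)=u \bmod p$ for $u\in\ZZ_p^\times$ and $r\in\ZZ$. Dimensions and determinants are always taken over $\QQ_p$.

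\begin{thmintro}[Corollary~\ref{cor:geometrical}]\label{thm:A}
The functor $\LL(N,-)\circ i_P^G\colon\D(M)\to\D(L)$ has a filtration of length $\lvert\reps\rvert$ whose graded pieces are
\[
i_{n^{-1}Pn\cap L}^{L}\circ(\omega_n\otimes_k-)\circ n_*^{-1}\circ\LL(M\cap nNn^{-1},-),\qquad n\in\reps .
\]
Here $n_*^{-1}$ is transport by conjugation, and $\omega_n$ is the character
\[
\varepsilon\circ\det\bigl(\Ad\mid\Lie(n^{-1}\ol Un\cap N)\bigr)
\]
of $n^{-1}Mn\cap L$, placed in cohomological degree $-\dim(n^{-1}\ol Un\cap N)$.
\end{thmintro}

This is the main theorem of \cite{Hey23b}, together with the description of $\omega_n$ in \cite[\S4.1]{Hey23b}. Our proof uses no result of that paper, and from \cite{Hey23a} it uses only the existence of the left adjoint of inflation. Its starting point is the following statement, which we have not seen in the literature.

\begin{thmintro}[Theorem~\ref{thm:comparison}]\label{thm:B}
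For $X\in\D(G)$ and $i\in\ZZ$ there is a natural $L$-equivariant isomorphism
\[
\HH_i(N,X)\raiso \HH^{-i}\bigl(\LL(N,X)\bigr),
\]
where the left side is the homology of the abstract group $N$.
\end{thmintro}

The standard complex computing $\HH_*(N,X)$ does not consist of smooth representations, so we cannot use it as a model for $\LL(N,X)$. We use it as a test instead: any morphism $X\to Y$ in $\D(Q)$, with $Y$ inflated from $L$, that is bijective on $N$-homology identifies $Y$ with $\LL(N,X)$. Such morphisms can be composed, inflated and compactly induced. It is therefore enough to exhibit one of them for each double coset, and no compatibility between different constructions has to be checked. The shift and the twist both come from the line $\HH_1(\QQ_p,\Cc(\QQ_p))$.

Several ingredients have known sources. The filtration by double cosets and the passage to stalks are those of \cite{BZ76,BZ77}. D\'evissage of the unipotent group is also central to \cite{Hau18} and \cite{Hey23b}. The agreement of continuous and abstract cohomology for poly-$\ZZ_p$ groups, which underlies Theorem~\ref{thm:B}, is attributed to Mislin and proved in \cite[\S2]{FKRS08}; we include the special case that we need. Characterizing a reflection by homology equivalences follows Bousfield \cite{Bou75}.

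\subsection{Organization of the paper}
In \S\ref{ss:homology} we compute some homology groups of unipotent groups. In \S\ref{ss:coinvariants} we prove Theorem~\ref{thm:B} and determine the derived coinvariants of a compact induction. Theorem~\ref{thm:A} is deduced in \S\ref{s:geometrical}.

\section{Preliminaries}

\subsection{Notation and conventions}
Throughout, $k$ is a field of characteristic $p$, unadorned tensor products are over $k$, and $E^*$ is the full linear dual of a $k$-vector space $E$. We write $\Cc(Z)$ for the space of compactly supported locally constant functions $Z\to k$. In this section $G$ denotes an arbitrary $p$-adic Lie group.

\subsubsection{}
Exact functors between categories of smooth representations are applied to complexes termwise and keep their names. This applies to restriction $\Res$, to inflation $\Inf$, and to compact induction $\cInd_H^G$ from a closed subgroup $H$. Compact induction is transitive \cite[I.5.3]{Vig96}. For a complex $Y$ of smooth $G$-representations, the formula $f\otimes y\mapsto[g\mapsto f(g)\,gy]$ defines an isomorphism
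\begin{equation}\label{eq:projection}
\Cc(H\backslash G)\otimes Y\raiso\cInd_H^G\Res^G_HY .
\end{equation}
Indeed, $\varphi\mapsto[g\mapsto g^{-1}\varphi(g)]$ identifies the right side with the compactly supported locally constant functions $H\backslash G\to Y$.

\subsubsection{}
For a closed normal subgroup $N\normal G$, the functor $\Inf\colon\D(G/N)\to\D(G)$ has a left adjoint $\LL_N$ \cite[Theorem~3.2.3]{Hey23a}. We denote the unit by $\eta_X\colon X\to\Inf\LL_NX$. As an adjoint of a triangulated functor, $\LL_N$ is triangulated and $\eta$ commutes with shifts. The natural transformations constructed below are built from such units, from natural maps of representations, and from tensor products with a fixed morphism. They therefore commute with shifts as well.

\subsubsection{}
A \emph{unipotent group} is the group $N$ of $\QQ_p$-points of a unipotent algebraic $\QQ_p$-group. By restriction of scalars, this includes the $\field$-points of unipotent $\field$-groups. The exponential map is a homeomorphism from $\lie n=\Lie N$ onto $N$. It matches subalgebras with unipotent subgroups, and ideals with normal unipotent subgroups. If $N\neq1$, then $N$ has a central subgroup isomorphic to $\QQ_p$ with unipotent quotient.

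\subsection{Homology of unipotent groups}\label{ss:homology}

\subsubsection{}
For a group $\Gamma$ and a complex $X$ of $k[\Gamma]$-modules, put
\[
\HH_i(\Gamma,X)\coloneqq\HH^{-i}\bigl(k\otimes^{\LL}_{k[\Gamma]}X\bigr).
\]
Any topology on $\Gamma$ is ignored here, and likewise in $\HH^i(\Gamma,-)$. Continuous cohomology is written $\HH^i_{\cts}$. Homology is computed by the direct sum total complex of $F\otimes_{k[\Gamma]}X$, for a free resolution $F\to k$. Hence it is defined on the unbounded derived category, and it commutes with direct sums and filtered colimits. We use Shapiro's lemma, the K\"unneth formula, and the following standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If $\Gamma'\normal\Gamma$, then $k\otimes^{\LL}_{k[\Gamma]}X=k\otimes^{\LL}_{k[\Gamma/\Gamma']}\bigl(k\otimes^{\LL}_{k[\Gamma']}X\bigr)$.
\item\label{H2} If $\Gamma$ acts trivially on a complex $Y$, then $k\otimes^{\LL}_{k[\Gamma]}(X\otimes Y)=\bigl(k\otimes^{\LL}_{k[\Gamma]}X\bigr)\otimes Y$.
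\item\label{H3} If $\Gamma$ is torsion-free abelian, then $\HH_i(\Gamma,k)=\bigwedge^i_k(\Gamma\otimes_{\ZZ}k)$ \cite[Theorem~V.6.4]{Bro82}.
\end{enumerate}

\begin{lem}\label{lem:unipotent}
Let $N$ be a unipotent group.
\begin{enumerate}[label=(\alph*)]
\item If $N$ is a normal subgroup of a group $\Gamma$ and $Y$ is a complex of $k[\Gamma/N]$-modules, then the natural map $\HH_i(\Gamma,Y)\to\HH_i(\Gamma/N,Y)$ is bijective. In particular, $\HH_i(N,Y)=\HH^{-i}(Y)$.
\item If $K\le N$ is a compact subgroup and $E$ is a discrete $k$-vector space with trivial action, then $\HH^i_{\cts}(K,E)\to\HH^i(K,E)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear for $N=1$. Otherwise choose a central subgroup $C\cong\QQ_p$ and argue by induction on $\dim N$.

(a) Since $\QQ_p\otimes_\ZZ k=0$, \ref{H3} gives $k\otimes^{\LL}_{k[C]}k=k$. By \ref{H1} and induction, $k\otimes^{\LL}_{k[N]}k=k$. By \ref{H2}, the map $k\otimes^{\LL}_{k[N]}Y\to Y$ is then a quasi-isomorphism. Now apply \ref{H1} to $N\normal\Gamma$.

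(b) The group $K\cap C$ is trivial or isomorphic to $\ZZ_p$. For $\ZZ_p$ both theories give $E$ in degree $0$ and $\Hom(\ZZ_p/p\ZZ_p,E)$ in degree $1$. Both vanish in higher degrees, the abstract one by \ref{H3}. So the claim holds for $K\cap C$. As this subgroup is central, $K/(K\cap C)$ acts trivially on its cohomology. Moreover $K/(K\cap C)$ is a compact subgroup of $N/C$. By induction, the map from the continuous to the abstract Hochschild--Serre spectral sequence of $K\cap C\normal K$ is bijective on the second page. It is therefore bijective on the abutments.
\end{proof}

The next lemma takes the place of Haar measure. The colimit in its proof is the abstract counterpart of Tate's construction of the dualizing module \cite[I.3.5]{Ser97}.

\begin{lem}\label{lem:vector}
Let $A$ be a $\QQ_p$-vector space of dimension $d$, acting on $\Cc(A)$ by translation. Then $\HH_i(A,\Cc(A))=0$ for $i\neq d$, and $\HH_d(A,\Cc(A))$ is a line on which $\GL(A)$ acts by $\varepsilon\circ\det$.
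\end{lem}

Here $t\in\GL(A)$ acts on $A$ tautologically and on functions by $(tf)(a)=f(t^{-1}a)$.

\begin{proof}
Suppose first that $A=\QQ_p$. The module $\Cc(\QQ_p)$ is the increasing union of the permutation modules $k[\QQ_p/p^m\ZZ_p]$ for $m\in\ZZ$. By Shapiro's lemma,
\[
\HH_i(\QQ_p,\Cc(\QQ_p))=\varinjlim_m\HH_i(p^m\ZZ_p,k),
\]
where the transition maps are the transfers \cite[III.9]{Bro82}. By \ref{H3} the terms vanish for $i\geq2$. For $i=0$ the transfer is multiplication by the index $p$, so the colimit is zero. For $i=1$ it is the bijection
\[
p^m\ZZ_p\otimes_\ZZ k\longrightarrow p^{m+1}\ZZ_p\otimes_\ZZ k,\qquad x\otimes1\longmapsto px\otimes1 .
\]
So the colimit is a line, spanned by the common image $c$ of the elements $p^m\otimes1\in p^m\ZZ_p\otimes_\ZZ k$. An element $t=up^r$ of $\QQ_p^\times$ sends $1\otimes1\in\ZZ_p\otimes_\ZZ k$ to $up^r\otimes1\in p^r\ZZ_p\otimes_\ZZ k$. Thus $tc=\varepsilon(t)c$.

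In general $\Cc(\QQ_p^d)=\Cc(\QQ_p)^{\otimes d}$. By the K\"unneth formula the homology is a line in degree $d$, on which diagonal matrices act by $\varepsilon\circ\det$. This determines the action of $\GL_d(\QQ_p)$, because $\SL_d(\QQ_p)$ is its commutator subgroup.
\end{proof}

\subsection{Compact induction and derived coinvariants}\label{ss:coinvariants}

\begin{defn}
Let $N$ be a subgroup of $G$. A morphism $f$ in $\D(G)$ is an \emph{$N$-equivalence} if $\HH_i(N,f)$ is bijective for all $i\in\ZZ$, that is, if the cone of $f$ has no $N$-homology.
\end{defn}

\begin{lem}\label{lem:permanence}
Let $N\normal G$ be a closed normal subgroup.
\begin{enumerate}[label=(\alph*)]
\item If $N'\normal N$, then every $N'$-equivalence is an $N$-equivalence.
\item If $f$ is an $N$-equivalence and $Y\in\D(G/N)$, then $f\otimes\Inf Y$ is an $N$-equivalence.
\item If $H\le G$ is a closed subgroup containing $N$, then $\cInd_H^G$ takes $N$-equivalences to $N$-equivalences.
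\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from \ref{H1} and \ref{H2}.

For (c) we pass to cones. Let $X$ be a complex of smooth $H$-representations with $\HH_*(N,X)=0$, put $I=\cInd_H^GX$, and let $z\in\HH_i(N,I)$. We must show that $z=0$. The group $N$ acts trivially on $H\backslash G$. So for every compact open $\Omega\subseteq H\backslash G$, multiplication by the characteristic function $1_\Omega$ is an $N$-equivariant endomorphism of $I$, and it acts on $\HH_i(N,I)$.

Fix $g\in G$, and form the stalk $\varinjlim_{\Omega\ni Hg}1_\Omega I$ over shrinking neighbourhoods. Evaluation at $g$ identifies it with $X$, where $u\in N$ acts through $gug^{-1}$. Conjugation by $g$ is an automorphism of $N$, so the stalk has no $N$-homology. Homology commutes with filtered colimits. Hence $1_\Omega z=0$ for some compact open neighbourhood $\Omega$ of $Hg$.

A cycle representing $z$ involves only finitely many functions, so $z=1_{\Omega_0}z$ for some compact open $\Omega_0$. By the previous paragraph and compactness, $\Omega_0$ is a disjoint union of finitely many compact open sets $\Omega_1,\dots,\Omega_s$ with $1_{\Omega_j}z=0$. Therefore $z=\sum_{j=1}^s1_{\Omega_j}z=0$.
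\end{proof}

\begin{thm}\label{thm:comparison}
Let $N\normal G$ be a closed normal subgroup which is unipotent, and let $X\in\D(G)$.
\begin{enumerate}[label=(\alph*)]
\item The unit $\eta_X$ is an $N$-equivalence. It thus induces natural $G/N$-equivariant isomorphisms $\HH_i(N,X)\cong\HH^{-i}(\LL_NX)$.
\item If $Y\in\D(G/N)$ and $f\colon X\to\Inf Y$ is an $N$-equivalence, then the adjoint morphism $f'\colon\LL_NX\to Y$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:unipotent}(a) we have $\HH_i(N,\Inf Y)=\HH^{-i}(Y)$ for all $Y\in\D(G/N)$. As $f=\Inf(f')\circ\eta_X$, part (b) follows from (a).

To prove (a), we show that the transpose of $\HH_i(N,\eta_X)$ is bijective. Let $\widehat J$ be the $k[G]$-module of all functions $N\backslash G\to k$, and let $J\subseteq\widehat J$ consist of the vectors fixed by an open subgroup. Evaluation at $1$ gives $\Hom_{G/N}(W,J)=W^*$ for every smooth $G/N$-representation $W$. So $J$ is injective as a smooth $G/N$-representation, and
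\[
\HH^{-i}(\LL_NX)^*=\Hom_{\D(G/N)}(\LL_NX,J[i])=\Hom_{\D(G)}(X,J[i]).
\]
On the other hand, $\widehat J$ is coinduced from the trivial $k[N]$-module. In the derived categories of abstract modules we therefore have
\[
\HH_i(N,X)^*=\Hom_{\D(k[N])}(X,k[i])=\Hom_{\D(k[G])}(X,\widehat J[i]).
\]
Under these identifications, the transpose of $\HH_i(N,\eta_X)$ is the map
\[
\theta_X^i\colon\Hom_{\D(G)}(X,J[i])\longrightarrow\Hom_{\D(k[G])}(X,\widehat J[i])
\]
which forgets smoothness and composes with $J\subseteq\widehat J$. Indeed, both maps send $\phi\colon X\to J[i]$ to the linear form obtained by following $\HH_i(N,\phi)\colon\HH_i(N,X)\to J$ with evaluation at $1$.

The objects $X$ for which all $\theta^i_X$ are bijective form a triangulated subcategory closed under direct sums. Any such subcategory that contains $k[G/K]$ for all compact open subgroups $K$ is the whole of $\D(G)$. To see this, note that every complex is the homotopy colimit of its truncations $\tau^{\le m}$. Each of these has a bounded above resolution by direct sums of representations $k[G/K]$, and such a resolution is the homotopy colimit of its bounded brutal truncations.

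We may thus assume that $X=k[G/K]$. By Frobenius reciprocity, $\theta_X^i$ is then the natural map
\[
\HH^i_{\cts}(K,J)\longrightarrow\HH^i(K,\widehat J).
\]
Choose representatives $R\subseteq G$ for $N\backslash G/K$, and let $E$ be the discrete vector space $k^R$. The map $f\mapsto[x\mapsto(f(gx))_{g\in R}]$ is a $K$-equivariant bijection from $\widehat J$ onto the space of all functions $(K\cap N)\backslash K\to E$. It carries $J$ onto the locally constant functions. The continuous Shapiro isomorphism \cite[I.2.5]{Ser97} and the abstract one are both given by restricting to $K\cap N$ and evaluating at $1$. Hence $\theta_X^i$ becomes the map
\[
\HH^i_{\cts}(K\cap N,E)\longrightarrow\HH^i(K\cap N,E),
\]
which is bijective by Lemma~\ref{lem:unipotent}(b).
\end{proof}

\begin{prop}\label{prop:induction}
Let $G=S\ltimes N$ with $N$ unipotent, and let $N'\le N$ be a unipotent subgroup normalized by $S$. Put $H=S\ltimes N'$ and
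\[
\omega_{N/N'}\coloneqq\bigl(\varepsilon\circ\det(\Ad\mid\lie n/\lie n')\bigr)[\dim\lie n/\lie n']\in\D(S).
\]
There is an $N$-equivalence
\[
\cInd_H^GX\longrightarrow\Inf^S_G\bigl(\omega_{N/N'}\otimes\LL_{N'}X\bigr),
\]
natural in $X\in\D(H)$.
\end{prop}

\begin{proof}
We use induction on $\dim\lie n/\lie n'$. If $N'=N$, take $\eta_X$ and apply Theorem~\ref{thm:comparison}(a).

Otherwise put $\lie n_1=\lie n'+[\lie n,\lie n]$. This is an $S$-stable ideal of $\lie n$. It is proper, because a nilpotent Lie algebra is generated by any subspace that maps onto its abelianization. The corresponding subgroup $N_1$ is normal in $G$, and $A=N/N_1$ is the vector space $\lie n/\lie n_1$. Put $G_1=S\ltimes N_1$ and $Y=\omega_{N_1/N'}\otimes\LL_{N'}X$. By induction there is a natural $N_1$-equivalence $\cInd_H^{G_1}X\to\Inf^S_{G_1}Y$. Applying $\cInd_{G_1}^G$ and \eqref{eq:projection}, we obtain
\begin{equation}\label{eq:step}
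\cInd_H^GX\longrightarrow\Cc(G_1\backslash G)\otimes\Inf^S_GY .
\end{equation}
This is an $N_1$-equivalence by Lemma~\ref{lem:permanence}(c), and hence an $N$-equivalence by Lemma~\ref{lem:permanence}(a).

Now $\Cc(G_1\backslash G)=\Cc(A)$, where $N$ acts by translations through $A$, and $s\in S$ acts by $(sf)(a)=f(s^{-1}as)$. By Theorem~\ref{thm:comparison}(a) and Lemma~\ref{lem:unipotent}(a),
\[
\HH^{-i}\bigl(\LL_N\Cc(A)\bigr)\cong\HH_i(N,\Cc(A))\cong\HH_i(A,\Cc(A))
\]
as representations of $S$. So Lemma~\ref{lem:vector} shows that $\LL_N\Cc(A)$ has cohomology in a single degree and is isomorphic to $\omega_{N/N_1}$. We fix such an isomorphism. The unit then becomes an $N$-equivalence $\Cc(A)\to\Inf^S_G\omega_{N/N_1}$, which is independent of $X$. Its tensor product with $\Inf_G^SY$ is an $N$-equivalence by Lemma~\ref{lem:permanence}(b). Composing it with \eqref{eq:step} proves the claim, since $\omega_{N/N_1}\otimes\omega_{N_1/N'}\cong\omega_{N/N'}$.
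\end{proof}

\section{The Geometrical Lemma}\label{s:geometrical}

\subsection{Setup}

\subsubsection{}
We return to the reductive group $G$ and the split torus $T$ of the introduction. The parabolic subgroups $P=M\ltimes U$ and $Q=L\ltimes N$ are \emph{semistandard}, meaning that $M$ and $L$ contain the centralizer of $T$. Any two parabolic subgroups have this form for a suitable $T$ \cite[4.18]{BT65}. For $n\in\reps$, the group $n^{-1}Pn$ is again semistandard.

We use the following structure theory; see \cite[\S4]{BT65} or \cite[\S2.8]{Car85}. The groups
\[
P\cap L=(M\cap L)\ltimes(U\cap L)\qquad\text{and}\qquad M\cap Q=(M\cap L)\ltimes(M\cap N)
\]
are parabolic subgroups of $L$ and $M$, with the indicated Levi decompositions. Moreover,
\begin{gather*}
P\cap Q=(P\cap L)\ltimes(P\cap N)=(M\cap Q)\ltimes(U\cap Q),\\
P\cap N=(M\cap N)\ltimes(U\cap N),\qquad \Lie N=\Lie(P\cap N)\oplus\Lie(\ol U\cap N),
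\end{gather*}
and the last decomposition is stable under $M\cap L$.

\subsubsection{}
Parabolic induction is the exact functor $i_Q^G=\Ind_Q^G\circ\Inf^L_Q$. Here $\Ind_Q^G=\cInd_Q^G$, since $Q\backslash G$ is compact. The left adjoint of $i_Q^G\colon\D(L)\to\D(G)$ is $\LL(N,-)=\LL_N\circ\Res^G_Q$. In particular, Theorem~\ref{thm:B} is a special case of Theorem~\ref{thm:comparison}(a).

If $V$ is a representation of a subgroup $H\le G$ and $n\in G$, then $n_*^{-1}V$ is the representation of $n^{-1}Hn$ on the same space in which $h$ acts as $nhn^{-1}$.

\subsection{Filtrations}
We use the notion of filtration from \cite[\S3.2]{Hey23b}.

\begin{defn}
A \emph{filtration of length $r$} on a triangulated functor $F$ consists of triangulated functors $0=F_0,F_1,\dots,F_r=F$ and $\gr_1,\dots,\gr_r$, together with natural transformations
\[
F_{j-1}\Longrightarrow F_j\Longrightarrow\gr_j\Longrightarrow F_{j-1}[1]\qquad(1\le j\le r)
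\]
that give a distinguished triangle at each object. The $\gr_j$ are its \emph{graded pieces}.
\end{defn}

\subsubsection{}\label{sss:order}
The set $\reps$ is finite by the Bruhat decomposition. By Baire's theorem, every non-empty closed union of double cosets contains a double coset that is open in it. We can therefore number $\reps=\{n_1,\dots,n_r\}$ so that all the sets $Z_j=\bigcup_{l\le j}Pn_lQ$ are open in $G$. Fix any such numbering. For a smooth $M$-representation $V$, let $I_j(V)\subseteq i_P^GV$ be the $Q$-subrepresentation of functions vanishing outside $Z_j$. Thus $I_0=0$ and $I_r=\Res^G_Q\circ\, i_P^G$.

The following lemma is classical; compare \cite[\S5]{BZ77}.

\begin{lem}\label{lem:filtration}
The functors $I_j$ are exact. For $n=n_j$ there is a natural exact sequence of smooth $Q$-representations
\[
0\longrightarrow I_{j-1}(V)\longrightarrow I_j(V)\longrightarrow\cInd_{n^{-1}Pn\cap Q}^Q\bigl(n_*^{-1}V\bigr)\longrightarrow0,
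\]
where $n^{-1}Pn\cap Q$ acts on $n_*^{-1}V$ through the projection $n^{-1}Pn\to n^{-1}Mn$.
\end{lem}

\begin{proof}
For $Z=Z_{j-1}$, $Z_j$ or $PnQ$, consider the space of locally constant $P$-equivariant functions $Z\to V$ with compact support modulo $P$. In the first two cases this is $I_{j-1}(V)$ and $I_j(V)$. In the third case, the orbit map $P\times Q\to PnQ$ is open \cite[1.6]{BZ76}, so $f\mapsto[q\mapsto f(nq)]$ identifies it with the last term of the sequence. The maps in the sequence are extension by zero and restriction.

A continuous section of $G\to P\backslash G$ identifies these three spaces with $\Cc(P\backslash Z)\otimes V$. So the $I_j$ are exact, and the sequence is the tensor product of $V$ with
\[
0\longrightarrow\Cc(P\backslash Z_{j-1})\longrightarrow\Cc(P\backslash Z_j)\longrightarrow\Cc(P\backslash PnQ)\longrightarrow0 .
\]
This sequence is exact, because each compact open subset of the closed subspace $P\backslash PnQ$ is cut out by a compact open subset of $P\backslash Z_j$.
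\end{proof}

\subsection{The Geometrical Lemma}

\begin{thm}\label{thm:orbit}
Let $\omega\in\D(M\cap L)$ be the character $\varepsilon\circ\det(\Ad\mid\Lie(\ol U\cap N))$, placed in degree $-\dim(\ol U\cap N)$. There is an isomorphism
\[
\LL_N\cInd_{P\cap Q}^Q\Res^P_{P\cap Q}\Inf^M_PV\raiso i_{P\cap L}^L\bigl(\omega\otimes\LL(M\cap N,V)\bigr),
\]
natural in $V\in\D(M)$.
\end{thm}

\begin{proof}
Put $S=P\cap L$, $N'=P\cap N$ and $H=P\cap Q=S\ltimes N'$. Write
\[
X=\Res^P_H\Inf^M_PV\in\D(H),\qquad Y=\LL(M\cap N,V)\in\D(M\cap L).
\]

By Theorem~\ref{thm:comparison}(a), the unit $\Res^M_{M\cap Q}V\to\Inf^{M\cap L}_{M\cap Q}Y$ is an $(M\cap N)$-equivalence. Inflate it along the projection $H\to M\cap Q$. This projection maps $N'$ onto $M\cap N$ with unipotent kernel $U\cap N$. So by Lemma~\ref{lem:unipotent}(a) we get an $N'$-equivalence
\[
X\longrightarrow\Inf^{M\cap L}_HY=\Inf^S_H\Inf^{M\cap L}_SY .
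\]
Theorem~\ref{thm:comparison}(b) turns it into a natural isomorphism $\LL_{N'}X\cong\Inf^{M\cap L}_SY$.

The unipotent radical $U\cap L$ of $S$ acts on $\lie n/\lie n'$ with determinant $1$. Also $\lie n/\lie n'\cong\Lie(\ol U\cap N)$ as representations of $M\cap L$. Hence $\omega_{N/N'}=\Inf^{M\cap L}_S\omega$, and Proposition~\ref{prop:induction} gives a natural $N$-equivalence
\[
\cInd_H^{SN}X\longrightarrow\Inf^{M\cap L}_{SN}(\omega\otimes Y).
\]
Apply $\cInd_{SN}^Q$. By Lemma~\ref{lem:permanence}(c) the result is an $N$-equivalence
\[
\cInd_H^QX\longrightarrow\cInd_{SN}^Q\Inf^{M\cap L}_{SN}(\omega\otimes Y)\cong\Inf^L_Q\,i_S^L(\omega\otimes Y),
\]
where the last isomorphism restricts functions from $Q$ to $L$. Its adjoint is the required isomorphism, by Theorem~\ref{thm:comparison}(b).
\end{proof}

\begin{cor}[Geometrical Lemma]\label{cor:geometrical}
For every numbering of $\reps$ as in \S\ref{sss:order}, the functors $F_j=\LL_N\circ I_j$ form a filtration of $\LL(N,-)\circ i_P^G$. For $n=n_j$, its $j$-th graded piece is
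\[
i_{n^{-1}Pn\cap L}^{L}\circ(\omega_n\otimes-)\circ n_*^{-1}\circ\LL(M\cap nNn^{-1},-),
\]
with $\omega_n$ as in Theorem~\ref{thm:A}.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:filtration} termwise to a complex $V$. The distinguished triangle of a short exact sequence of complexes is functorial in that sequence. Its three terms are here exact functors of $V$, so the triangle is functorial in $V\in\D(M)$. Applying $\LL_N$ gives a filtration with
\[
\gr_j(V)=\LL_N\cInd_{n^{-1}Pn\cap Q}^Q\bigl(n_*^{-1}V\bigr).
\]
Theorem~\ref{thm:orbit}, applied to the semistandard parabolic subgroups $n^{-1}Pn$ and $Q$, identifies this naturally with
\[
i_{n^{-1}Pn\cap L}^L\bigl(\omega_n\otimes\LL(n^{-1}Mn\cap N,\,n_*^{-1}V)\bigr).
\]
Finally, $\LL(n^{-1}Mn\cap N,\,n_*^{-1}V)\cong n_*^{-1}\LL(M\cap nNn^{-1},V)$ by transport of structure.
\end{proof}

\begin{rmk*}
One may also adjoin several double cosets in a single step, provided each is open in the complement of those adjoined before. The last term in Lemma~\ref{lem:filtration} is then a direct sum over these cosets, and so is the graded piece. This gives the coarser filtration by height of \cite[\S3.3]{Hey23b}.
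\end{rmk*}

\end{document}
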